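\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{addendum}[thm]{Addendum}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Robust tangencies by rounding]{Robust tangencies of large codimension by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
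\subjclass[2020]{37C29, 37D30, 37G25.}
\keywords{homoclinic tangencies, heterodimensional tangencies, bundle tangencies, robust transitivity}

\begin{abstract}
We give a short proof of the theorems of Barrientos and Raibekas on $C^2$-robust
tangencies of large codimension, by showing that the center derivative along an orbit
can be robustly prescribed.
\end{abstract}

\maketitle

\section{Robust tangencies in partially hyperbolic dynamics}

Hyperbolic systems have been known not to be dense since the examples of Abraham and
Smale~\cite{AS70} and of Newhouse~\cite{New70}. The obstruction found by Newhouse is a
tangency between invariant manifolds that no small perturbation removes. Let $\Gamma^1$
and $\Gamma^2$ be \emph{basic sets} (transitive, locally maximal hyperbolic sets) of a
diffeomorphism $f$, and let $\ind$ denote the \emph{index}, the dimension of the stable
bundle. The \emph{dimension} and the \emph{codimension} of an intersection
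$z\in W^u(P_1)\cap W^s(P_2)$, with $P_i\in\Gamma^i$, are
\begin{align*}
 d_T&=\dim\big(T_zW^u(P_1)\cap T_zW^s(P_2)\big),\\
 c_T&=\operatorname{codim}\big(T_zW^u(P_1)+T_zW^s(P_2)\big)=d_T-(\ind\Gamma^2-\ind\Gamma^1).
\end{align*}
When both are positive, $z$ is a \emph{bundle tangency}. It is \emph{homoclinic} if
$\Gamma^1=\Gamma^2$ and \emph{heterodimensional} if $\ind\Gamma^1<\ind\Gamma^2$. It is
\emph{$C^2$-robust} if every diffeomorphism $C^2$-close to $f$ has a tangency of the same
dimension between the continuations of the two sets. A closed invariant set is
\emph{partially hyperbolic} if it has a dominated splitting $E^{ss}\oplus E^c\oplus E^{uu}$
into non-zero bundles, the first uniformly contracted and the last uniformly expanded.

The robust tangencies of~\cite{New70,PV94,As08,BD12,KS12} have $c_T=1$. The first ones with
$c_T\geq2$ are due to Barrientos and Raibekas~\cite{BR17}, whose main results are
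Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} below. Their proof develops a theory of
blenders~\cite{BD96} for H\"older skew-products over a shift, builds two blenders together
with two more in a Grassmannian bundle, and connects the latter. It returns to
diffeomorphisms through the regularity theorems of~\cite{Go06,IN12} and takes transitivity
from~\cite{BKR14}. Other examples came later, from a Grassmannian blender and a folding
manifold~\cite{BR21}, from expanding attractors~\cite{BP20}, and from stable intersections
of Cantor sets~\cite{As22}. The last work reaches the largest possible codimension, which
cannot occur in a partially hyperbolic set and is not treated here.
See~\cite{Mi24,MT26} for the dynamics near tangencies of codimension two.

We prove the three theorems of~\cite{BR17} with one explicit arc of diffeomorphisms, which
serves for all indices and codimensions at once. The proof consists of a contraction
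argument, a greedy choice of symbols, and the rounding of a real matrix to an integer one.
It needs no H\"older theory, no strong laminations and no hyperbolic sets in a Grassmannian
bundle. The only dynamical results quoted are the textbook facts in~\S\ref{ss:hyp}.

Manifolds are connected and without boundary, $2\leq r\leq\infty$, and spaces of
diffeomorphisms carry the compact-open topology unless we say otherwise.

\subsection{Homoclinic tangencies}
The first result holds on any manifold, compact or not.

\begin{mainthm}\label{thmA}
Let $d\geq4$ and $0<c_T\leq\lfloor(d-2)/2\rfloor$. On every $d$-manifold there is a
diffeomorphism with a $C^2$-robust homoclinic tangency of codimension $c_T$ inside a
transitive partially hyperbolic set.
\end{mainthm}

\subsection{Heterodimensional tangencies}
From now on $M$ is a manifold of dimension $c$, and $F$ is a $C^r$-diffeomorphism of a
manifold $N$ with a hyperbolic set $\Lambda$ of index $i_F$. We assume that $F|_\Lambda$ is
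conjugate to the full shift on an alphabet $\A$ whose size exceeds a constant depending
only on $c$. An \emph{arc} will be an arc $\{f_\eps\}_{\eps\geq0}$ of $C^r$-diffeomorphisms
of $N\times M$ with $f_0=F\times\id$.

\begin{mainthm}\label{thmB}
Let $0<k<c-1$, $0<i_{cs}<c-k$ and $0<c_T\leq\min\{i_{cs},c-i_{cs}-k\}$. There is an arc such
that, for each $\eps>0$, every $g$ sufficiently $C^2$-close to $f_\eps$ has
\begin{enumerate}[leftmargin=0.6cm]
\item[-] a transitive partially hyperbolic set $\Delta_g$ homeomorphic to $\Lambda\times M$, and
\item[-] inside $\Delta_g$, a heterodimensional tangency of codimension $c_T$ between basic
sets of indices $i_F+i_{cs}$ and $i_F+i_{cs}+k$.
\end{enumerate}
\end{mainthm}

If $M$ is not compact, closeness in the assertions about $\Delta_g$ refers to the strong
(Whitney) topology. They would be false in the compact-open one. Indeed, for compact $N$,
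cutting off the isotopy approximates $f_\eps$ by maps equal to $F\times\id$ outside a compact
set, and all closed transitive sets of such maps are compact. The tangencies are robust in
the compact-open topology in every case.

\subsection{Bundle tangencies}
The tangencies above are instances of the following ones.

\begin{mainthm}\label{thmC}
Let $0<i_1,i_2<c$ and $\max\{0,i_2-i_1\}<d_T\leq\min\{c-i_1,i_2\}$. There is an arc such that,
for each $\eps>0$, the map $f_\eps$ has basic sets
$\Gamma^1_\eps,\Gamma^2_\eps\subset\Lambda\times M$ of indices $i_F+i_1$ and $i_F+i_2$ with
\begin{enumerate}[leftmargin=0.6cm]
\item[-] a $C^2$-robust bundle tangency of dimension $d_T$ between $W^u(\Gamma^1_\eps)$ and
$W^s(\Gamma^2_\eps)$, and
\item[-] a $C^2$-robust bundle tangency between $W^u(\Gamma^2_\eps)$ and $W^s(\Gamma^1_\eps)$.
\end{enumerate}
\end{mainthm}

\subsection{Prescribed derivatives}
All these tangencies will be read off from one statement: robustly, \emph{every} sequence of
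matrices near the identity is the center derivative along some orbit. For vectors and
matrices, $|\cdot|$ is the largest absolute value of an entry.

\begin{mainthm}\label{thmD}
There is an arc such that, for each small $\eps>0$, every $g$ sufficiently $C^2$-close to
$f_\eps$ has the following property. Given any $c\times c$ matrices $(A_n)_{n\in\Z}$ with
$|A_n-\Id|\leq(c+2)\eps$, there are a relatively compact orbit $z_n=g^n(z_0)$ and linear maps
$V_n:\R^c\to T_{z_n}(N\times M)$, with $\|V_nv\|/|v|$ bounded away from $0$ and $\infty$, such that
\[
 Dg(z_n)\,V_n=V_{n+1}A_n\qquad\text{for all }n\in\Z.
\]
\end{mainthm}

Several ideas are borrowed. Locally constant skew-products, and the use of a covering
property for the dynamics induced by the derivative, come from~\cite{BR17}. Our
Lemma~\ref{l:steer} is a two-sided, time-dependent form of the covering argument for
blenders~\cite{BD96,NP12,BKR14}. Proposition~\ref{p:coded} is an elementary substitute for
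normal hyperbolicity~\cite{HPS77} and for error estimates of the kind used
in~\cite{GI99,BKR14}; it is proved by the usual method for the shadowing lemma. Flags were
steered in~\cite{BBD14} to obtain zero Lyapunov exponents, and covering conditions on frames
and matrices were used in~\cite{FNR,NRR} to obtain quasi-conformal and bounded orbits. What
we add is to steer a frame \emph{relative to an arbitrary sequence of matrices}, which turns
the construction of tangencies into linear algebra.

\subsection{Structure of the paper}
Section~\ref{s:outline} describes the idea. Sections~\ref{s:prelim} and~\ref{s:criterion}
explain how to steer orbits of a perturbed map. Section~\ref{s:constr} defines the arc and
proves Theorem~\ref{thmD}, and Section~\ref{s:proofs} deduces the other theorems. The
contraction argument is in the appendix.

\section{Outline of the method}\label{s:outline}

As symbols we use pairs $a=(b,T)$ of an integer vector and an integer matrix, acting on a
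chart of $M$ by $x\mapsto x+\eps(b+Tx)$. Write $A_n=\Id+\eps H_n$. We want the point $x_n$ to
stay near $0$ and the frame $V_{n+1}=(\Id+\eps T)V_nA_n^{-1}$ to stay near $\Id$. As long as
the error $y_n=(x_n,V_n-\Id)$ has size at most $\eps$, it obeys
\[
 y_{n+1}=y_n+\eps\big(a-(0,H_n)\big)+O(\eps^2).
\]
If $a$ is an integer point nearest to $(0,H_n)-y_n/\eps$, then
$|y_{n+1}|\leq\eps/2+O(\eps^2)$. So we can go on forever, and also backwards in time, with room
to spare. For a perturbed map, each new symbol disturbs the part of the orbit already built.
We show that the total disturbance is small, however long that part is, so the spare room
absorbs it. This is Theorem~\ref{thmD}.

For a tangency, we prescribe one diagonal saddle in the past, another in the future, and a
slow rotation in between. The rotation puts the unstable space of the first saddle in any
position we like relative to the stable space of the second.

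\section{Preliminaries: weakly coupled systems}\label{s:prelim}

\subsection{Hyperbolic sets}\label{ss:hyp}
We use adapted metrics, the cone criterion for hyperbolic and dominated splittings, and the
following facts; see~\cite{KH95,Sh87}.
\begin{enumerate}[label=(H\arabic*),ref=H\arabic*]
\item\label{H1} A hyperbolic set with local product structure is locally maximal.
\item\label{H2} Let a basic set $\Gamma$ of $f$ be the maximal invariant set of a compact
neighborhood $\mathcal U$. For $g$ $C^1$-close to $f$, the maximal $g$-invariant set
$\Gamma_g$ in $\mathcal U$ is a basic set of the same index, conjugate to $\Gamma$ by a map
close to the inclusion. A point $z$ whose forward $g$-orbit eventually stays in $\mathcal U$
lies in $W^s(P)$ for some $P\in\Gamma_g$, and $T_zW^s(P)$ consists of the vectors whose
forward iterates tend to $0$. The same holds for $W^u$ and backward iterates.
\end{enumerate}

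\subsection{Coded orbits}
Here and in Section~\ref{s:criterion}, $F$ need only be $C^1$. We identify $\Lambda$ with
$\A^\Z$ and $F|_\Lambda$ with the shift. Splicing the past of one sequence with the future of
another gives a local product structure, so $\Lambda$ is locally maximal. Fix a Riemannian
metric and $0<\rho<1$ with $\|DF|_{E^s}\|,\|DF^{-1}|_{E^u}\|<\rho^2$. For
$w=w^s+w^u\in E^s\oplus E^u$ put $|w|=\max\{\|w^s\|,\|w^u\|\}$. Given $\eta>0$, set
\[
 R(\xi)=\exp_\xi\{|w|\leq\eta\},\qquad U=\bigcup_{\xi\in\Lambda}R(\xi),\qquad
 U^+_a=\bigcup_{\xi_0=a}R(\xi),\qquad U^-_a=\bigcup_{\xi_{-1}=a}R(\xi).
\]
We always take $\eta$ so small that the compact sets $U_a^+$ are pairwise disjoint and
$\Lambda$ is the maximal invariant set in $U$.

Orbits will be generated outwards from time $0$. Thus, next to an index $n$, the sign $\pm$
means $+$ if $n\geq0$ and $-$ if $n<0$.

\begin{defi}[weakly coupled system]
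Let $X$ be a complete metric space. A sequence of maps
$G_n=(F_n,\psi_n):U\times X\to N\times X$, $n\in\Z$, is \emph{$(\kappa,\delta)$-coupled} if
\begin{enumerate}[label=(C\arabic*),ref=C\arabic*]
\item\label{C1} $F_n(\cdot,x)$ is $\kappa$-close to $F^{\pm1}$ in the $C^1$ distance on $U$, and
$F_n(q,\cdot)$ is $\kappa$-Lipschitz;
\item\label{C2} $d(\psi_n(q,x),x)\leq\kappa$ and, whenever $q,\tilde q$ lie in the same set $U^\pm_a$,
\[
 d\big(\psi_n(q,x),\psi_n(\tilde q,\tilde x)\big)\leq(1+\kappa)\,d(x,\tilde x)+\delta\,d(q,\tilde q).
\]
\end{enumerate}
An \emph{orbit with code $\xi\in\Lambda$} is a sequence $z_n=(q_n,x_n)\in R(F^n\xi)\times X$ with
\[
 z_{n+1}=G_n(z_n)\ \text{ for }n\geq0,\qquad z_n=G_n(z_{n+1})\ \text{ for }n<0.
\]
\end{defi}

When $G_n=g^{\pm1}$ for a diffeomorphism $g$, this is just a $g$-orbit whose first coordinate
shadows the orbit of $\xi$. In general, the step between times $n$ and $n+1$ starts in
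$U^\pm_{\xi_n}\times X$.

\begin{prop}[coded orbits]\label{p:coded}
For every small $\eta$ there are $\kappa,C>0$, depending only on $F$, $\Lambda$ and $\eta$, such
that every $(\kappa,\delta)$-coupled system with $\delta\leq\kappa$ satisfies:
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{i:a} For each $(\xi,x)\in\Lambda\times X$ there is exactly one orbit
$\big(q_n(\xi,x),x_n(\xi,x)\big)$ with code $\xi$ and $x_0=x$.
\item\label{i:b} If $\xi=\tilde\xi$ on $[-m,m)$, then
$d\big(q_0(\xi,x),q_0(\tilde\xi,\tilde x)\big)\leq C\big(d(x,\tilde x)+\rho^m\big)$.
\item\label{i:c} If $\xi=\tilde\xi$ on $[-m,m)$, then
$d\big(x_n(\xi,x),x_n(\tilde\xi,x)\big)\leq C\delta$ for all $|n|\leq m$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app}. The point of~\eqref{i:c} is that the bound does not depend on $m$.

\begin{rem}[perturbations of products]\label{r:pert}
Let $X$ be a cube or a complete Riemannian manifold. Consider $C^1$ maps that
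satisfy~\eqref{C1} and~\eqref{C2} with $\kappa/2$ and are direct products over a fixed
neighborhood of each $U_a^\pm$. Then any uniformly $C^1$-small perturbation is
$(\kappa,\delta)$-coupled, where $\delta\to0$ with the size of the perturbation. This follows
from the mean value theorem and, for $q$ and $\tilde q$ a definite distance apart, from
$C^0$-closeness.
\end{rem}

\section{Criterion: steering the fiber coordinate}\label{s:criterion}

Consider a system as in Proposition~\ref{p:coded}.

\begin{lem}[steering criterion]\label{l:steer}
Let $m\geq0$. Let $B_k\subset X$ for $k\geq m$, and $S_n\subset\A$ for $n\notin[-m,m)$. Assume that
for all $k\geq m$, $n\in\{k,-k-1\}$ and $y\in B_k$ there is $a\in S_n$ such that
\begin{equation}\label{e:cover}
 \psi_n(q,y')\in B_{k+1}\qquad\text{whenever } q\in U^\pm_a\text{ and } d(y',y)\leq C\delta .
\end{equation}
If $x_m(\xi,x)$ and $x_{-m}(\xi,x)$ lie in $B_m$, then there is $\zeta\in\Lambda$, equal to $\xi$ on
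$[-m,m)$ and with $\zeta_n\in S_n$ elsewhere, such that
\[
 d\big(x_n(\zeta,x),B_{|n|}\big)\leq C\delta\qquad\text{for all }|n|\geq m.
\]
\end{lem}

\begin{proof}
Starting from $\xi^m=\xi$, we construct sequences $\xi^k$ such that $x_k(\xi^k,x)$ and
$x_{-k}(\xi^k,x)$ lie in $B_k$. Apply the hypothesis to these two points, with $n=k$ and $n=-k-1$
respectively. Write the two resulting symbols at the positions $k$ and $-k-1$ of $\xi^k$, and
call the new sequence $\xi^{k+1}$. By Proposition~\ref{p:coded}\eqref{i:c}, this change moves
$x_k$ and $x_{-k}$ by at most $C\delta$. So~\eqref{e:cover} puts the new $x_{k+1}$ and $x_{-k-1}$
in $B_{k+1}$. The limit $\zeta=\lim\xi^k$ equals $\xi^k$ on $[-k,k)$, and
Proposition~\ref{p:coded}\eqref{i:c} gives the conclusion.
\end{proof}

\section{Constructions: the arc, its derivatives and its basic sets}\label{s:constr}

\subsection{The arc}
Identify an open subset of $M$ with $\R^c$. Put $Q=[-1,1]^c$ and $K=c+2$, and let $\beta$ be a
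smooth compactly supported function on $\R^c$ equal to $1$ on $2Q$. Label part of the alphabet by
\[
 \A_0=\big\{a=(b,T)\in\Z^c\times\Z^{c\times c}:\ |a|\leq K+1\big\},
\]
and for these symbols set
\[
 \phi_a^\eps(x)=x+\eps\beta(x)(b+Tx),
\]
extended by the identity to $M$. For $2s$ further symbols, let $\phi^\eps_a$ be the time-$\eps^3$
maps of vector fields $\pm Y_1,\dots,\pm Y_s$, where $s=s(c)$. These matter only for
transitivity and are chosen in Lemma~\ref{l:fields}. For any remaining symbols let
$\phi_a^\eps=\id$. For small $\eps$, each $\phi_a^\eps$ is a diffeomorphism $O(\eps)$-close to the
identity in the $C^2$ distance.

Take disjoint open neighborhoods $O_a\subset N$ of the sets $\{\xi_0=a\}$, and a smooth function
$\chi:N\to[0,1]$ with compact support in $\bigcup O_a$ and equal to $1$ near $\Lambda$. Define
\[
 f_\eps(q,x)=\big(F(q),\phi_a^{\chi(q)\eps}(x)\big)\ \text{ if }q\in O_a,\qquad
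 f_\eps=F\times\id\ \text{ elsewhere.}
\]
We fix $\eta$ first, then a small $\eps>0$, and last the neighborhood of $f_\eps$ in which $g$
lies. Write $f=f_\eps$ and $\phi_a=\phi_a^\eps$. As $\eta$ is small,
$f^{\pm1}=F^{\pm1}\times\phi_a^{\pm1}$ over a neighborhood of $U^\pm_a$.

\subsection{Proof of Theorem~\ref{thmD}}
Write $A_n=\Id+\eps H_n$, so that $|H_n|\leq K$. We will also locate the orbit.

\begin{addendum}\label{add}
The orbit in Theorem~\ref{thmD} can be chosen with $z_n\in R(F^n\xi)\times Q$ for a sequence
$\xi\in\A_0^\Z$ such that $|\xi_n-(0,H_n)|\leq3/2$ for all $n$.
\end{addendum}

\subsubsection*{The lift}
On pairs $(z,V)$, where $V:\R^c\to T_z(N\times M)$ is linear, consider the maps
\[
 \hat g_n(z,V)=\big(g(z),\,Dg(z)VA_n^{-1}\big).
\]
We look for a sequence with $(z_{n+1},V_{n+1})=\hat g_n(z_n,V_n)$. If $z=(q,x)$ with $x\in\R^c$,
write $V=(W,\Id+Z)$, where $W:\R^c\to T_qN$ and $Z$ is a matrix. We regard $(q,W)$ as the base
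coordinate and $y=(x,Z)\in\R^{c+c^2}$ as the fiber coordinate.

The pairs $(q,W)$ form a vector bundle over $N$, on which
$\hat F(q,W)=(F(q),DF(q)W)$ is a $C^1$-diffeomorphism. Along the zero section, $D\hat F$ is the
direct sum of $c+1$ copies of $DF$. Hence the copy of $\Lambda$ in the zero section is a
hyperbolic set of $\hat F$ conjugate to the same shift, and Sections~\ref{s:prelim}
and~\ref{s:criterion} apply to $\hat F$. We choose its sets $\hat R(\xi)$, independently of $\eps$,
so small that they project into $R(\xi)$.

Let $X=\{|y|\leq1\}$. Let $G_n$ be $\hat g_n^{\pm1}$ followed by the truncation of each entry of
$y$ to $[-1,1]$. The truncation is $1$-Lipschitz and fixes $X$, so it preserves~\eqref{C2}. For
$g=f$, the map $\hat g_n^{\pm1}$ is, over a neighborhood of $\hat U^\pm_a$, the direct product of
two maps that are $O(\eps)$-close in the $C^1$ distance to $\hat F^{\pm1}$ and to the identity.
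If $g$ is $C^2$-close to $f$, then $\hat g_n^{\pm1}$ is $C^1$-close to $\hat f_n^{\pm1}$ on compact
sets, uniformly in $A_n$. By Remark~\ref{r:pert}, the system $(G_n)$ is $(\kappa,\delta)$-coupled,
with $\delta\to0$ as $g\to f$, uniformly in the sequence $(A_n)$.

\subsubsection*{Rounding}
For $a=(b,T)\in\A_0$, the fiber factor of $\hat f_n$ is
\[
 \varphi(x,Z)=\big(x+\eps(b+Tx),\ (\Id+\eps T)(\Id+Z)(\Id+\eps H_n)^{-1}-\Id\big).
\]
This affine map has linear part $\Id+O(\eps)$ and constant term $\eps(a-(0,H_n))+O(\eps^2)$. So,
on the cube $B=\{|y|\leq\eps\}$,
\begin{equation}\label{e:round}
 \varphi^{\pm1}(y)=y\pm\eps\big(a-(0,H_n)\big)+O(\eps^2),
\end{equation}
with constants depending only on $c$. Given $y\in B$, let $a$ be obtained by rounding each entry
of $(0,H_n)\mp y/\eps$ to a nearest integer. Then $a$ belongs to
\[
 S_n=\{a\in\A_0:\ |a-(0,H_n)|\leq3/2\},
\]
and $|\varphi^{\pm1}(y)|\leq\eps/2+O(\eps^2)\leq3\eps/4$. Therefore~\eqref{e:cover} holds with
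$B_k=B$ for all $g$ in a neighborhood of $f$ that does not depend on $(A_n)$.

\subsubsection*{Conclusion}
Lemma~\ref{l:steer}, with $m=0$ and initial point $y=0$, gives a coded orbit with $\xi_n\in S_n$
and $|y_n|\leq2\eps$ for all $n$. This orbit stays in the interior of $X$, so the truncation never
acts and $(z_{n+1},V_{n+1})=\hat g_n(z_n,V_n)$. Finally, $V_n=(W_n,\Id+Z_n)$ with $W_n$ bounded
and $|Z_n|\leq2\eps$, which bounds $\|V_nv\|/|v|$ from both sides. \qed

\subsection{Basic sets}
For $I\subset\{1,\dots,c\}$, let $H_I$ be the diagonal matrix whose $i$-th entry is $-K$ if
$i\in I$ and $K$ otherwise. Put
\[
 S_I=\{a\in\A_0:\ |a-(0,H_I)|\leq1\},\qquad \mathcal U_I=\bigcup_{a\in S_I}U_a^+\times Q .
\]

\begin{lem}\label{l:basic}
The maximal $f$-invariant set $\Gamma_I$ in $\mathcal U_I$ is a basic set of index $i_F+\#I$,
contained in $\Lambda\times M$ and in the interior of $\mathcal U_I$.
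\end{lem}

\begin{proof}
An orbit in $\mathcal U_I$ lies over some $\xi\in S_I^\Z$. Its fiber coordinates solve
$x_{n+1}=(\Id+\eps H_I)x_n+\eps u_n(x_n)$, where the affine map $u_n$, determined by $\xi_n$, is
$c$-Lipschitz and bounded by $c+1$ on $Q$. Equivalently,
\[
 x^i_n=(1-K\eps)x^i_{n-1}+\eps u^i_{n-1}(x_{n-1})\quad(i\in I),\qquad
 x^i_n=\frac{x^i_{n+1}-\eps u_n^i(x_n)}{1+K\eps}\quad(i\notin I).
\]
Since $K>c+1$, the right-hand sides define a contraction of $Q^\Z$, in the supremum metric,
with values in $(\operatorname{int}Q)^\Z$. So exactly one orbit lies over each $\xi$, and the
projection conjugates the compact set $\Gamma_I$ to the shift on $S_I^\Z$.

On $\Gamma_I$ we have $Df=DF\oplus L$, where $L=\Id+\eps T$ and $|T-H_I|\leq1$. Split
$v\in\R^c$ as $(v_I,v_{I^c})$. Then $|(Lv)_I|\leq(1-2\eps)|v|$ for all $v$, and
$|(Lv)_{I^c}|\geq(1+2\eps)|v|$ on the cone $|v_I|\leq|v_{I^c}|$. Thus $L$ strictly preserves and
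expands this cone, and $L^{-1}$ does the same to the complementary one. The cone criterion
gives hyperbolicity and the index.
\end{proof}

\section{Realizations: proofs of Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}}\label{s:proofs}

Over $U$, the derivative of $f$ is close to $DF|_\Lambda\oplus\Id$, because $\eta$ and $\eps$ are
small. By the cone criterion, for $g$ $C^1$-close to $f$, every invariant set in $U\times Q$ has a
partially hyperbolic splitting
\begin{equation}\label{e:ph}
 E^{ss}\oplus E^c\oplus E^{uu},\qquad\dim E^c=c,
\end{equation}
in which $Dg|_{E^{ss}}$ and $Dg^{-1}|_{E^{uu}}$ contract at rate $\rho$ or faster. The same is true
in $U\times M$ if $g$ is uniformly close to $f$.

\subsection{Tangencies}
Let $\Gamma_{I,g}$ be the continuation of $\Gamma_I$, and let $\R^I\subset\R^c$ be the coordinate
subspace given by $I$.

\begin{prop}\label{p:tang}
Let $I,J\subset\{1,\dots,c\}$, possibly equal, and let
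\[
 \max\{0,\#J-\#I\}<d_T\leq\min\{c-\#I,\#J\}.
\]
Every $g$ $C^2$-close to $f$ has a tangency of dimension exactly $d_T$ between
$W^u(\Gamma_{I,g})$ and $W^s(\Gamma_{J,g})$, along an orbit that has a code.
\end{prop}

\begin{proof}
By the inequalities on $d_T$, some subspace of dimension $\#J$ meets $\R^{I^c}$ in dimension
$d_T$. Write it as $\Theta^{-1}\R^J$ with $\Theta\in SO(c)$. For large $k$ we have $\Theta=A^k$,
where $A$ is a rotation with $|A-\Id|\leq K\eps$. Apply Theorem~\ref{thmD} to
\[
 A_n=\Id+\eps H_I\quad(n<0),\qquad A_n=A\quad(0\leq n<k),\qquad A_n=\Id+\eps H_J\quad(n\geq k).
\]
Since $H_I$ and $H_J$ are integer matrices, Addendum~\ref{add} gives $z_n\in\mathcal U_I$ for $n<0$
and $z_n\in\mathcal U_J$ for $n\geq k$. By~\eqref{H2}, $z_0\in W^u(P_1)\cap W^s(P_2)$ with
$P_1\in\Gamma_{I,g}$ and $P_2\in\Gamma_{J,g}$. The common tangent vectors are those whose
iterates tend to $0$ in both time directions.

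By~\eqref{e:ph}, a vector outside $E^c(z_0)$ grows at least like $\rho^{-|n|}$ in one time
direction. Vectors in $V_0\R^c$ grow at most like $(1+O(\eps))^{|n|}$. Hence $E^c(z_0)=V_0\R^c$,
and this space contains all common tangent vectors. For $n\geq0$,
\[
 Dg^{-n}V_0v=V_{-n}(\Id+\eps H_I)^{-n}v,\qquad Dg^{k+n}V_0v=V_{k+n}(\Id+\eps H_J)^n\Theta v .
\]
The first sequence tends to $0$ exactly when $v\in\R^{I^c}$, and the second exactly when
$\Theta v\in\R^J$. So the common tangent space is $V_0(\R^{I^c}\cap\Theta^{-1}\R^J)$, of dimension $d_T$.
\end{proof}

\subsection{Transitivity}
We first choose the vector fields used in the arc. Every manifold has a metric of
\emph{bounded geometry}: a complete one with positive injectivity radius, whose curvature and
its covariant derivatives are bounded~\cite{Gr78}. For compact $M$ any metric will do.

\begin{lem}\label{l:fields}
There are a metric of bounded geometry on $M$ and vector fields $Y_1,\dots,Y_s$, bounded together
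with their derivatives, such that $s$ depends only on $c$ and
$\max_j|\langle Y_j,v\rangle|\geq1$ for every unit tangent vector $v$.
\end{lem}

\begin{proof}
Scale the metric so that normal coordinates are $2$-bi-Lipschitz on all balls of radius $5$, and
take a maximal $1$-separated set. By a volume count, the number of its points in a ball of
radius $4$ is bounded in terms of $c$. So it splits into boundedly many $4$-separated classes.
Around each point take the $c$ coordinate fields, cut off between radii $1$ and $2$. Add the
$i$-th fields over each class and multiply by $2\sqrt c$.
\end{proof}

\begin{prop}\label{p:trans}
Let $g^{\pm1}$ be uniformly $C^1$-close to $f^{\pm1}$ over a compact neighborhood of $U$, and let
$\Delta_g$ be the union of the $g$-orbits that have a code. Then $\Delta_g$ is a topologically
mixing, hence transitive, partially hyperbolic set homeomorphic to $\Lambda\times M$. It contains
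all the sets $\Gamma_{I,g}$.
\end{prop}

\begin{proof}
By Remark~\ref{r:pert}, Proposition~\ref{p:coded} applies to $X=M$ and $G_n=g^{\pm1}$, with
$\delta\to0$ as $g\to f$. The invariant set $\Delta_g$ is the image of
$h(\xi,x)=(q_0(\xi,x),x)$. This map is continuous by~\eqref{i:b}, injective because the sets
$U_a^+$ are disjoint, and proper because it preserves $x$. So $\Delta_g$ is closed and
homeomorphic to $\Lambda\times M$. It is partially hyperbolic by~\eqref{e:ph}, and it contains
$\Gamma_{I,g}$ because the conjugacy in~\eqref{H2} is close to the inclusion.

It remains to prove mixing. Let $I=\{1,\dots,c\}$. For $a\in S_I$, the map $\phi_a$ sends $Q$ into
$(1-\eps)Q$ and is $(1-2\eps)$-Lipschitz on $Q$.

\smallskip
\emph{Step 1. Given $\xi$, $x$ and $m$, we can change $\xi$ outside $[-m,m)$ so that, for some $k\geq m$,}
\begin{equation}\label{e:tails}
 \xi_n\in S_I\ \text{ for }n\notin[-k,k),\qquad x_n(\xi,x)\in2\eps Q\ \text{ for }|n|\geq k.
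\end{equation}
Let $y\in M$ with $d(y,0)\geq\eps^2$, and let $y'$ be the point at distance $\eps^2$ from $y$ on a
minimizing geodesic to $0$. One of the fields $\pm Y_j$ has component at least $1$ along this
geodesic at $y$. For the corresponding symbol, Taylor's formula for $d(\cdot,y')^2$ gives
\[
 d(\phi_a(y),y')^2\leq\eps^4-2\eps^5+O(\eps^6)\leq(\eps^2-\eps^3/2)^2,
\]
so $d(\phi_a(y),0)\leq d(y,0)-\eps^3/2$. If $d(y,0)<\eps^2$ we use $\phi_{(0,0)}=\id$. Thus, for
$t\geq2\eps^2$, each point of the ball of radius $t$ about $0$ is sent by some $\phi_a$ into the ball
of radius $t-\eps^3/2$. The same holds for the inverses, as the maps used come in inverse pairs.
Also, by rounding $b$ as in~\eqref{e:round}, each point of $\eps Q$ is sent into $\frac34\eps Q$
by some $\phi_a$, and by some $\phi_a^{-1}$, with $a=(b,H_I)\in S_I$.

Let $B_m$ be a large ball about $0$ containing $x_m(\xi,x)$ and $x_{-m}(\xi,x)$. Let
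$B_{m+1},B_{m+2},\dots$ be concentric balls whose radii decrease by $\eps^3/4$ at each step. From
the first index $k$ at which the radius would be less than $2\eps^2$, use the cube $\eps Q$ instead
and allow only symbols in $S_I$. The margins above do not depend on $\xi$, $x$ or $m$,
so~\eqref{e:cover} holds for $g$ close to $f$. Lemma~\ref{l:steer} gives~\eqref{e:tails}.

\smallskip
\emph{Step 2. Concatenation.}
Let $\mathcal V,\tilde{\mathcal V}$ be non-empty open subsets of $\Delta_g$. By Step~1 they
contain points $h(\xi,x)$ and $\tilde P=h(\tilde\xi,\tilde x)$ satisfying~\eqref{e:tails} with a
common $k$. Increasing $k$, we may assume that $h(\zeta,x)\in\mathcal V$ whenever $\zeta=\xi$ on
$[-k,k)$. For $n>k$ let $\zeta^n$ be equal to $\xi$ on $(-\infty,k)$ and continue with
$\tilde\xi_{-n},\tilde\xi_{-n+1},\dots$. Put
\[
 P_n=g^{k+n}\big(h(\zeta^n,x)\big)\in g^{k+n}(\mathcal V).
\]
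It suffices to show that $P_n\to\tilde P$.

The code of $P_n$ equals $\tilde\xi$ on $[-n,\infty)$. Its fiber coordinate at time $-n$ is
$x_k(\zeta^n,x)$, which lies in $Q$ by~\eqref{e:tails} and Proposition~\ref{p:coded}\eqref{i:c}.
The symbols in $S_I$ keep it in $Q$ until time $-k$. Hence the points $P_n$ lie in the compact set
$g^k(U\times Q)$, and any accumulation point $P$ has code $\tilde\xi$ and fiber coordinates in $Q$
at all times $j\leq-k$.

Write $g^j(P)=(q_j,x_j)$ and $g^j(\tilde P)=(\tilde q_j,\tilde x_j)$. These two points have the same
code, so $d(q_j,\tilde q_j)\leq C\,d(x_j,\tilde x_j)$ by Proposition~\ref{p:coded}\eqref{i:b}. For
$j<-k$ it follows that
\[
 |x_{j+1}-\tilde x_{j+1}|\leq\big(1-2\eps+o(1)\big)|x_j-\tilde x_j|\leq(1-\eps)|x_j-\tilde x_j|,
\]
where $o(1)\to0$ as $g\to f$. These differences are bounded as $j\to-\infty$, so they vanish.
Then $q_j=\tilde q_j$ too, and $P=\tilde P$.
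\end{proof}

\subsection{Proofs of the theorems}
Everything above holds for all $\eps$ in some interval $(0,\eps_0)$. We reparametrize the arc by
$[0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $\Gamma^1_\eps=\Gamma_I$ and $\Gamma^2_\eps=\Gamma_J$ with $\#I=i_1$ and $\#J=i_2$.
Proposition~\ref{p:tang} gives the first tangency. Applied to the pair $(J,I)$ with dimension
$\min\{c-i_2,i_1\}$, which exceeds $\max\{0,i_1-i_2\}$, it gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Proposition~\ref{p:tang} with $\#I=i_{cs}$, $\#J=i_{cs}+k$ and $d_T=c_T+k$. The orbit of
tangency has a code, so it lies, like the two basic sets, in the set $\Delta_g$ of
Proposition~\ref{p:trans}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $c=d-2$, $M=\mathbb S^c$ and $N=\R^2$. Let $F$ be a high iterate of a smooth compactly supported
horseshoe diffeomorphism. Propositions~\ref{p:tang} and~\ref{p:trans}, with $I=J$,
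$\#I=\lfloor c/2\rfloor$ and $d_T=c_T$, prove the theorem on $\R^2\times\mathbb S^c$. This manifold is
diffeomorphic to $\R\times(\R^{c+1}\setminus\{0\})$, so it embeds as an open set in any $d$-manifold.
The map $f_\eps$ has compact support and extends by the identity. The conclusions persist,
since the proofs only use $g^{\pm1}$ on a compact neighborhood of $U\times M$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{p:coded}}\label{app}

\subsection{The equations}
Fix $\xi$, put $p_n=F^n\xi$ and $L_n=DF(p_n)$, and write $q_n=\exp_{p_n}w_n$ with $|w_n|\leq\eta$.
In these coordinates we use the distance
$d(z_n,\tilde z_n)=\max\{|w_n-\tilde w_n|,d(x_n,\tilde x_n)\}$. The base component of the step
between times $n$ and $n+1$ reads $w_{n+1}=L_nw_n+e_n$, where
\[
 e_n=\exp_{p_{n+1}}^{-1}F_n(z_n)-L_nw_n\quad(n\geq0),\qquad
 e_n=w_{n+1}-L_n\exp_{p_n}^{-1}F_n(z_{n+1})\quad(n<0).
\]
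Let $\sigma>0$. If $\eta$ and then $\kappa$ are small, \eqref{C1} and the uniform continuity of
$DF^{\pm1}$ near $\Lambda$ show that $e_n$ is a $\sigma$-Lipschitz function of $z_n$, or of $z_{n+1}$,
bounded by $\sigma\eta$. The orbits with code $\xi$ are the solutions of
\begin{gather}
 w_n=\big(L_{n-1}w^s_{n-1}+e^s_{n-1}\big)+L_n^{-1}\big(w^u_{n+1}-e^u_n\big)\qquad(n\in\Z),\label{e:w}\\
 x_n=\psi_{n-1}(z_{n-1})\quad(n>0),\qquad x_n=\psi_n(z_{n+1})\quad(n<0).\label{e:x}
\end{gather}
Choose $\sigma$ and $\kappa\leq1$ so small that
\begin{enumerate}[leftmargin=0.6cm]
\item[-] the right side of~\eqref{e:w} is bounded by $\rho^2\eta$ and is $\rho^2$-Lipschitz in
$(z_{n-1},z_n,z_{n+1})$ for the maximum metric;
\item[-] $1+\kappa\leq\rho^{-1/2}$, and the right sides of~\eqref{e:x} are $\rho^{-1/2}$-Lipschitz.
This is possible by~\eqref{C2}, since $\delta\leq\kappa$.
\end{enumerate}
Give time $n$ the weight $\rho^{|n|}$. Then~\eqref{e:w} contracts weighted distances by the factor
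$\rho$. Equation~\eqref{e:x} contracts them by $\sqrt\rho$, because it only involves the neighbor of
$n$ that is closer to $0$.

\subsection{Existence and uniqueness}
The sequences with $|w_n|\leq\eta$ and $d(x_n,x)\leq|n|$ form a complete space for the metric
$\sup_n\rho^{|n|}d(z_n,\tilde z_n)$. By~\eqref{C2}, it contains every orbit with code $\xi$ and
$x_0=x$. The right sides of~\eqref{e:w} and~\eqref{e:x}, with $x_0=x$ kept fixed, map this space
to itself and contract it. This proves~\eqref{i:a}. Note that every coded orbit has
$|w_n|\leq\rho^2\eta$.

\subsection{Dependence on the code}
By compactness there is $m_0$ such that $\exp_{\tilde p}\{|w|\leq\rho^2\eta\}\subset R(p)$ whenever
$p,\tilde p\in\Lambda$ agree on $[-m_0,m_0)$. Let $z$ and $\tilde z$ be orbits whose codes $\xi$ and
$\tilde\xi$ agree on $[-m,m)$, and suppose first that $k=m-m_0>0$. For $|n|\leq k$, both orbits can
be written in the coordinates given by $\xi$. They then solve the same equations~\eqref{e:w} for
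$|n|<k$ and~\eqref{e:x} for $0<|n|\leq k$. The only coordinates left without an equation are $x_0$,
$w_k$ and $w_{-k}$. Hence
\[
 \mu:=\max_{|n|\leq k}\rho^{|n|}d(z_n,\tilde z_n)\leq
 \max\big\{\sqrt\rho\,\mu,\ d(x_0,\tilde x_0),\ 2\eta\rho^k\big\},
\]
and the term $\sqrt\rho\,\mu$ can be dropped. So, for a constant $C_1$,
\begin{equation}\label{e:base}
 d(q_n,\tilde q_n)\leq C_1\rho^{-|n|}\big(d(x_0,\tilde x_0)+\rho^m\big)\qquad\text{for }|n|\leq m.
\end{equation}
Here the times $|n|\geq m-m_0$, and with them the case $m\leq m_0$, are covered by taking
$C_1\geq\rho^{-m_0}\operatorname{diam}U$. The case $n=0$ is~\eqref{i:b}.

Now let $x_0=\tilde x_0$. For $0\leq n<m$, both $q_n$ and $\tilde q_n$ lie in $U^+_{\xi_n}$,
so~\eqref{C2} and~\eqref{e:base} give
\[
 d(x_{n+1},\tilde x_{n+1})\leq\rho^{-1/2}d(x_n,\tilde x_n)+C_1\delta\rho^{m-n}.
\]
Summing, $d(x_n,\tilde x_n)\leq C_1\delta\sum_{i\geq1}\rho^{i/2}$ for $0\leq n\leq m$. Negative times
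are treated in the same way, with the sets $U_a^-$. This proves~\eqref{i:c}. \qed

\end{document}
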